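\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\bD{\mathbb{D}}
\def\bR{\mathbb{R}}
\def\e{\varepsilon}
\def\bt{\mathbf{t}}
\def\bs{\mathbf{s}}
\def\bxi{\boldsymbol{\xi}}
\def\Dom{{\rm Dom}\,\delta}

\begin{document}

\title{A short proof of well-posedness and H\"older continuity
for the Hyperbolic Anderson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Balan and Song proved that the Hyperbolic Anderson Model with
space-time homogeneous Gaussian noise has a unique Skorohod solution in every
dimension under Dalang's condition, whatever the temporal covariance, and that a
slightly stronger condition makes this solution H\"older continuous. We derive
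their theorem from one inequality for the product of the wave kernel with a
stationary random field. The solution is built by iterating a single Skorohod
integral, and its chaos kernels are needed only afterwards, to match the original
definitions. The argument does not require the spectral measure to have a density,
and it gives a modulus of continuity in $L^p(\Omega)$ under Dalang's condition alone.
\end{abstract}

\section{Introduction}

This note concerns the {\em Hyperbolic Anderson Model} in dimension $d\geq 1$:
\begin{equation}
\label{wave}
\left\{\begin{array}{l}
\displaystyle \frac{\partial^2 u}{\partial t^2}(t,x)=\Delta u(t,x)+u(t,x)\dot W(t,x),
\quad t>0,\ x\in\bR^d,\\[2ex]
\displaystyle u(0,x)=1,\qquad \frac{\partial u}{\partial t}(0,x)=0 .
\end{array}\right.
\end{equation}
The Gaussian noise $\dot W$ has covariance $\gamma(t-s)f(x-y)$, where $\gamma$ and
$f$ are non-negative, non-negative definite and locally integrable. Stochastic
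integrals are taken in the Skorohod sense, and $\mu$ denotes the spectral measure of $f$.

For noise which is white in time, Dalang \cite{D99} (for $d\leq 3$) and Conus and
Dalang \cite{CD} (for all $d$) solved the equation under {\em Dalang's condition}
\begin{equation}
\label{Dalang}
\int_{\bR^d}\frac{\mu(d\xi)}{1+|\xi|^2}<\infty .
\end{equation}
H\"older continuity was obtained in \cite{CD} when
\begin{equation}
\label{Holder}
\int_{\bR^d}\frac{\mu(d\xi)}{(1+|\xi|^2)^{\beta}}<\infty
\quad\mbox{for some }\beta\in(0,1).
\end{equation}
After the work \cite{B12} on fractional noise, Balan and Song \cite{BS} showed that
the same conditions suffice for every $\gamma$ and every $d$. Under \eqref{Dalang}
there is a unique solution, which is $L^p(\Omega)$-continuous and has bounded
moments on bounded time intervals. Under \eqref{Holder} it is H\"older continuous of
any order less than $1-\beta$. For $d\geq 3$ they assume that $\mu$ has a density.

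Their proof constructs the chaos kernels of the solution as distributions, estimates
their symmetrizations, and treats time and space increments by further estimates.
Its longest part verifies the equation for $d\geq 3$, where the fundamental solution
$G$ is not a function. The later treatments known to us also go through the kernels:
see \cite{BNQZ} for $d\leq 2$, \cite{CDST} for the sharp condition when $d\leq 3$
and $\gamma$ is a power, and \cite{BCC,BY} for time-independent noise.

Our goal is a shorter proof of the theorem of \cite{BS}. It is governed by the function
\begin{equation}
\label{def-Phi}
\Phi(r)=\int_{\bR^d}\frac{\mu(d\xi)}{r^{-2}+|\xi|^2}\quad (r>0),\qquad \Phi(0)=0 .
\end{equation}
Under \eqref{Dalang}, $\Phi$ is finite and non-decreasing, and $\Phi(r)\to 0$ as
$r\to 0$ by dominated convergence. There are two observations. First, changing the
time, the position or the mollification of $G$ has the same effect in Fourier space.
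One inequality, \eqref{key} below, therefore defines the product of $G$ with a
stationary field, bounds it, and bounds its increments. Second, one can afford the
crudest estimate of the Skorohod integral, which loses a factor $n$ in the variance
at the $n$-th iteration. The total loss $n!$ is absorbed because $\Phi(0+)=0$.

The ingredients have earlier sources, although we prove what we use apart from
textbook facts. Mollifying $G$, propagating stationarity and using the spectral
measure of the integrand are the methods of \cite{D99,CD} for white noise in time;
the resulting integral was identified with a divergence in \cite{SS}. Lemma
\ref{shift} is a variant of \cite[Lemmas 4.1 and 4.2]{BS}, related to \cite{DM}, and
\eqref{white} is the way $\gamma$ is removed in \cite{HHNT,BS}. Symmetrization is
already discarded in \cite{BY} for constant $\gamma$, where a Cauchy--Schwarz
inequality on the simplex makes up for it. Laplace transforms of the chaos norms are
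used in \cite{BCC,CDST}, and uniqueness by induction on the chaos is classical (see
e.g.\ \cite{HN}).

Section \ref{s-prelim} fixes the setting, and Sections
\ref{s-product}--\ref{s-Holder} contain the proof, with one definition of solution
for all $d$. Section \ref{s-BS} transfers the result to the two definitions of
\cite{BS}. For $d\geq 3$, uniqueness under the definition of \cite{BS} is understood
with two conventions which are tacit there and which we spell out. The appendix
recalls a standard fact about the divergence operator.

We write $\widehat\varphi(\xi)=\int e^{-i\xi\cdot y}\varphi(y)dy$ for the Fourier
transform and $\check\varphi$ for its inverse. For functions of time and space, they
act on the space variables only. The symbols $\cD$, $\cS$, $\cS'$ denote test
functions, Schwartz functions and tempered distributions, $\|\cdot\|_p$ is the norm
of $L^p(\Omega)$, and $a_+=\max(a,0)$. Condition \eqref{Dalang} is assumed throughout.

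\section{Preliminaries}
\label{s-prelim}

In this section, we describe the noise and the random fields to be integrated.

Let $\gamma:\bR\to[0,\infty]$ and $f:\bR^d\to[0,\infty]$ be symmetric and locally
integrable, and suppose that they are the Fourier transforms of tempered measures
$\nu$ and $\mu$. Thus, for complex $\varphi,\psi\in\cS(\bR^d)$,
\begin{equation}
\label{Parseval}
\int\varphi f\,dy=\int\widehat\varphi\,d\mu,\qquad
\iint f(y-z)\varphi(y)\overline{\psi(z)}\,dydz
=\int\widehat\varphi\,\overline{\widehat\psi}\,d\mu ,
\end{equation}
and likewise for $\gamma$ and $\nu$. The noise $W$ is an isonormal Gaussian process
over the completion $\cH$ of $\cD(\bR\times\bR^d)$ for the inner product
\begin{equation}
\label{cov}
\langle\varphi,\psi\rangle_{\cH}
=\int\gamma(s-r)f(y-z)\varphi(s,y)\psi(r,z)\,dy\,dz\,ds\,dr .
\end{equation}
By Young's inequality, the double integral in \eqref{Parseval} and the integral
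\eqref{cov} are continuous for the $L^2$ norm on functions supported in a fixed
compact set. By approximation, compactly supported $L^2$ functions therefore satisfy
the second identity in \eqref{Parseval}, and those on $\bR\times\bR^d$ belong to $\cH$.

Fix an arbitrary $T>0$. Put $\Gamma=\int_{-T}^T\gamma(s)ds$ and
$m(ds,d\xi)=ds\,\mu(d\xi)$ on $[0,T]\times\bR^d$. If $\varphi\in L^2$ has compact
support in $[0,T]\times\bR^d$, then $2|ab|\leq|a|^2+|b|^2$ gives
\begin{equation}
\label{white}
\|\varphi\|_{\cH}^2=\int_{\bR^d}\int_{[0,T]^2}\gamma(s-r)\widehat\varphi(s,\xi)
\overline{\widehat\varphi(r,\xi)}\,ds\,dr\,\mu(d\xi)
\leq\Gamma\,\|\widehat\varphi\|_{L^2(m)}^2 .
\end{equation}

We give $\Omega$ the $\sigma$-field generated by $W$. Let $\cH_n$ be the $n$-th
Wiener chaos, $I_n$ the multiple integral and $\delta$ the divergence operator (see
\cite{N}). The orthogonal projection $\pi_n$ onto $\cH_n$ also acts on
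$L^2(\Omega;\cH)=L^2(\Omega)\otimes\cH$. We will use hypercontractivity
\cite[Section 1.4]{N}:
\begin{equation}
\label{hyper}
\|X\|_p\leq(p-1)^{n/2}\|X\|_2,\qquad X\in\cH_n,\ p\geq2 .
\end{equation}

By a {\em random field} we mean a measurable map $Z:\bR_+\times\bR^d\to L^2(\Omega)$
such that $\|Z\|_2^2$ is locally integrable. If $K$ is a bounded measurable function
with compact support in $\bR_+\times\bR^d$, then $KZ\in L^2(\Omega;\cH)$ and
$\pi_n(KZ)=K\pi_nZ$.

The translation $\tau_z\varphi(s,y)=\varphi(s,y-z)$ is unitary on $\cH$, so
$\theta_zI_n(h)=I_n(\tau_z^{\otimes n}h)$ defines a unitary operator $\theta_z$ on
$L^2(\Omega)$. We call $Z$ {\em stationary} if it is $L^2(\Omega)$-continuous and
$Z(s,y+z)=\theta_zZ(s,y)$ for all $s,y,z$. Bochner's theorem then provides measures
$\sigma_s$ with
\begin{equation}
\label{Bochner}
E[Z(s,y)Z(s,z)]=\int_{\bR^d}e^{-i\eta\cdot(y-z)}\sigma_s(d\eta),\qquad
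\sigma_s(\bR^d)=\|Z(s,0)\|_2^2 .
\end{equation}

\section{The product $G^{t,x}Z$}
\label{s-product}

In this section, we define the integrand of the mild equation and prove the
inequality on which the rest depends.

For $t>0$, the fundamental solution $G(t,\cdot)$ of the wave equation is a
distribution supported in $\{|x|\leq t\}$, with Fourier transform
$\sin(t|\xi|)/|\xi|$. We let $G(t,\cdot)=0$ for $t\leq0$. Fix an even probability
density $\phi\in\cD(\bR^d)$ supported in the unit ball, and let
$\phi_\e=\e^{-d}\phi(\cdot/\e)$. The function
$$G_\e^{t,x}(s,y)=\big(G(t-s,\cdot)*\phi_\e\big)(x-y),\qquad s\geq0,\ y\in\bR^d,$$
is continuous and compactly supported, and
\begin{equation}
\label{FG}
\widehat{G_\e^{t,x}}(s,\xi)=g^{t,x}(s,\xi)\,\widehat\phi(\e\xi),\qquad
g^{t,x}(s,\xi):=e^{-i\xi\cdot x}\,\frac{\sin((t-s)_+|\xi|)}{|\xi|}.
\end{equation}

\begin{definition}
{\rm For a random field $Z$, we set $G^{t,x}Z=\lim_{\e\to0}G_\e^{t,x}Z$ whenever
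this limit exists in $L^2(\Omega;\cH)$.}
\end{definition}

Since $\pi_n$ is continuous, the existence of $G^{t,x}Z$ implies that of
$G^{t,x}\pi_nZ$, and
\begin{equation}
\label{commute}
\pi_n(G^{t,x}Z)=G^{t,x}\pi_nZ .
\end{equation}

\begin{lemma}
\label{shift}
If $k$ is measurable and $|k(\xi)|\leq\min(r,2/|\xi|)$ for all $\xi$, then
$$\int_{\bR^d}|k(\xi+\eta)|^2\mu(d\xi)\leq5\Phi(r)\quad\mbox{for all }\eta\in\bR^d .$$
\end{lemma}

\noindent{\bf Proof:} We may assume $r>0$. For $a>0$, let $p_a$ be the Gaussian
density with Fourier transform $e^{-a|\xi|^2}$. By \eqref{Parseval}, and because $f\geq0$,
$$\int e^{-a|\xi+\eta|^2}\mu(d\xi)=\int e^{-i\eta\cdot y}p_a(y)f(y)dy
\leq\int p_a(y)f(y)dy=\int e^{-a|\xi|^2}\mu(d\xi).$$
Integration against $e^{-a/r^2}da$ gives
$\int(r^{-2}+|\xi+\eta|^2)^{-1}\mu(d\xi)\leq\Phi(r)$. Finally,
$|k(\xi)|^2(r^{-2}+|\xi|^2)\leq1+4$. $\Box$

\begin{theorem}
\label{th-product}
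Let $Z$ be stationary. Then $G^{t,x}Z$ exists for all $(t,x)$, and for
$t,t'\in[0,T]$ and $x,x'\in\bR^d$,
\begin{equation}
\label{product}
E\|G^{t,x}Z-G^{t',x'}Z\|_{\cH}^2\leq5\Gamma\int_0^T\Phi(\rho(s))\,\|Z(s,0)\|_2^2\,ds,
\end{equation}
where $\rho(s)=|(t-s)_+-(t'-s)_+|+|x-x'|$.
\end{theorem}

\noindent{\bf Proof:} Let $K=G_\e^{t,x}-G_{\e'}^{t',x'}$. The three factors
$e^{-i\xi\cdot x}$, $\sin(a|\xi|)$ and $\widehat\phi(\e\xi)$ in \eqref{FG} have
modulus at most $1$, and they are $|\xi|$-Lipschitz in $x$, $a$ and $\e$
respectively. Hence
$$|\widehat K(s,\xi)|\leq\min\big(\rho(s)+|\e-\e'|,\ 2/|\xi|\big).$$
By \eqref{Bochner},
$E|\widehat{KZ}(s,\xi)|^2=\int|\widehat K(s,\xi+\eta)|^2\sigma_s(d\eta)$. We
integrate with respect to $m$ and apply Lemma \ref{shift}:
\begin{equation}
\label{key}
E\|\widehat{KZ}\|_{L^2(m)}^2\leq
5\int_0^T\Phi\big(\rho(s)+|\e-\e'|\big)\,\|Z(s,0)\|_2^2\,ds .
\end{equation}
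By \eqref{white}, $E\|KZ\|_{\cH}^2$ is at most $\Gamma$ times this quantity. Taking
$(t',x')=(t,x)$ and using $\Phi(0+)=0$, we see that $G_\e^{t,x}Z$ is Cauchy as
$\e\to0$. Taking $\e'=\e\to0$ gives \eqref{product}. $\Box$

\section{Summability of the series}
\label{s-sum}

In this section, we iterate the Skorohod integral and show that the iterates decay
faster than any geometric sequence.

\begin{theorem}
\label{th-sum}
The recursion
\begin{equation}
\label{recursion}
u_0=1,\qquad u_{n}(t,x)=\delta(G^{t,x}u_{n-1}),\quad n\geq1,
\end{equation}
defines stationary fields $u_n$ with values in $\cH_n$. The numbers
$A_n=\sup_{t\leq T}\|u_n(t,0)\|_2$ satisfy $A_n^{1/n}\to0$, and for $n\geq 1$,
$t,t'\in[0,T]$ and $x,x'\in\bR^d$,
\begin{equation}
\label{incr}
\|u_n(t,x)-u_n(t',x')\|_2^2\leq5\Gamma T\,nA_{n-1}^2\,\Phi(|t-t'|+|x-x'|).
\end{equation}
\end{theorem}

\noindent{\bf Proof:} Suppose that $u_{n-1}$ is stationary with values in
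$\cH_{n-1}$. By Theorem \ref{th-product} and \eqref{commute}, $G^{t,x}u_{n-1}$
exists and lies in $\cH_{n-1}\otimes\cH$. By Lemma \ref{divergence}.a), $u_n(t,x)$
is a well-defined element of $\cH_n$, and
\begin{equation}
\label{step}
\|u_n(t,x)-u_n(t',x')\|_2^2\leq
5\Gamma n\int_0^T\Phi(\rho(s))\,\|u_{n-1}(s,0)\|_2^2\,ds .
\end{equation}
This gives \eqref{incr}, so $u_n$ is $L^2(\Omega)$-continuous. Moreover,
$(\theta_z\otimes\tau_z)(G_\e^{t,x}u_{n-1})=G_\e^{t,x+z}u_{n-1}$. Letting $\e\to0$
and applying $\delta$, we get $\theta_zu_n(t,x)=u_n(t,x+z)$, again by Lemma
\ref{divergence}.a). Thus $u_n$ is stationary.

Now take $t'=0$ and $x=x'=0$ in \eqref{step}. Since $u_n(0,0)=0$,
$$\|u_n(t,0)\|_2^2\leq5\Gamma n\int_0^t\Phi(t-s)\,\|u_{n-1}(s,0)\|_2^2\,ds .$$
By induction on $n$, for every $\lambda>0$ and $t\leq T$,
$$\|u_n(t,0)\|_2^2\leq
n!\,e^{\lambda t}\Big(5\Gamma\int_0^Te^{-\lambda r}\Phi(r)dr\Big)^n .$$
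We choose $\lambda=n$ and use $n!\leq n^n$. This yields
$$A_n^{2/n}\leq5\Gamma e^T\int_0^{nT}e^{-r}\,\Phi(r/n)\,dr .$$
The integrand is at most $e^{-r}\Phi(T)$ and tends to $0$ pointwise, so the integral
tends to $0$. $\Box$

\vspace{3mm}

Consequently, the series
\begin{equation}
\label{def-u}
u(t,x)=\sum_{n\geq0}u_n(t,x)
\end{equation}
converges in $L^2(\Omega)$, uniformly on $[0,T]\times\bR^d$ for every $T$. Its sum
is stationary, and $\pi_nu=u_n$.

\section{Existence and uniqueness of the solution}
\label{s-exist}

In this section, we observe that the mild equation, read chaos by chaos, is the
recursion \eqref{recursion}. No stationarity is required of a solution.

\begin{definition}
\label{def-sol}
{\rm A random field $w$ is a {\bf solution} of \eqref{wave} if, for all $t\geq0$ and
$x\in\bR^d$, the product $G^{t,x}w$ exists, belongs to $\Dom$, and
$$w(t,x)=1+\delta(G^{t,x}w)\quad\mbox{a.s.}$$}
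\end{definition}

\begin{theorem}
\label{th-exist}
Let $d\geq1$ and assume \eqref{Dalang}. Then the field $u$ in \eqref{def-u} is a
solution of \eqref{wave}, and every solution is a modification of $u$.
\end{theorem}

\noindent{\bf Proof:} The product $G^{t,x}u$ exists by Theorem \ref{th-product}. By
\eqref{commute}, $\delta(\pi_n(G^{t,x}u))=u_{n+1}(t,x)$. These terms add up to
$u(t,x)-1$ in $L^2(\Omega)$, so $u$ is a solution by Lemma \ref{divergence}.b).

If $w$ is any solution, Lemma \ref{divergence} and \eqref{commute} give $\pi_0w=1$
and $\pi_{n+1}w(t,x)=\delta(G^{t,x}\pi_nw)$. Hence $\pi_nw=u_n$ for all $n$. $\Box$

\section{Moments and H\"older continuity}
\label{s-Holder}

In this section, we sum the estimates of Theorem \ref{th-sum} in $L^p(\Omega)$.

\begin{theorem}
\label{th-Holder}
Let $d\geq1$, $p\geq2$ and $T>0$.

a) Under \eqref{Dalang}, there is a constant $C$ such that for all $t,t'\in[0,T]$
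and $x,x'\in\bR^d$,
$$\|u(t,x)\|_p\leq C,\qquad
\|u(t,x)-u(t',x')\|_p\leq C\,\Phi(|t-t'|+|x-x'|)^{1/2}.$$
In particular, $u$ is $L^p(\Omega)$-continuous.

b) Under \eqref{Holder}, there is a constant $C'$ such that for the same $t,t',x,x'$,
$$\|u(t,x)-u(t',x')\|_p\leq C'\,(|t-t'|+|x-x'|)^{1-\beta}.$$
Hence $u$ has a modification which, on compact sets, is jointly H\"older continuous
of every order less than $1-\beta$.
\end{theorem}

\noindent{\bf Proof:} a) By \eqref{hyper} and \eqref{incr}, it suffices that
$\sum_n(p-1)^{n/2}\sqrt{n+1}\,A_n<\infty$. This holds because $A_n^{1/n}\to0$.

b) Let $r=|t-t'|+|x-x'|$. If $0<r\leq1$, then
$r^{-2}+|\xi|^2\geq r^{-2(1-\beta)}(1+|\xi|^2)^\beta$, so $\Phi(r)$ is at most
$r^{2-2\beta}$ times the integral in \eqref{Holder}. If $r>1$, we use the moment
bound. Since $p$ is arbitrary, Kolmogorov's criterion gives the last assertion. $\Box$

\section{The definitions of Balan and Song}
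\label{s-BS}

In this section, we check that $u$ is also the unique solution in the sense of
\cite[Definitions 5.1 and 5.3]{BS}. Those definitions refer to chaos kernels and to
the Fourier transform of the integrand, so we first identify these objects. Spaces
are complexified where necessary.

Fourier transforms of test functions are dense in $L^2(m)$, since $\mu$ is tempered.
By \eqref{white}, the map $\widehat\varphi\mapsto\varphi$ extends to a bounded
operator $\iota:L^2(m)\to\cH$. A kernel with spatial Fourier transform
$a\in L^2(m^{\otimes n})$ is regarded in \cite{BS} as the element
$\iota^{\otimes n}a$ of $\cH^{\otimes n}$. Its squared norm is
\begin{equation}
\label{norm-n}
\int_{\bR^{nd}}\Big(\int_{[0,T]^{2n}}\prod_{j=1}^n\gamma(t_j-s_j)\,
a(\bt;\bxi)\overline{a(\bs;\bxi)}\,d\bt\,d\bs\Big)\mu^{\otimes n}(d\bxi),
\end{equation}
and the inner integral is non-negative. We write $J_n(a)=I_n(\iota^{\otimes n}a)$.

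Let $\eta_j=\xi_1+\ldots+\xi_j$, $\eta_0=0$ and $t_{n+1}=t$. The kernels of
\cite{BS} have Fourier transforms
$$F_n^{t,x}(\bt;\bxi)=e^{-i\eta_n\cdot x}\prod_{j=1}^n
\frac{\sin((t_{j+1}-t_j)_+|\eta_j|)}{|\eta_j|}.$$
Thus $F_0=1$ and
\begin{equation}
\label{F-rec}
F_{n+1}^{t,x}(\bt,s;\bxi,\xi)=F_n^{s,0}(\bt;\bxi)\,g^{t,x}(s,\xi+\eta_n).
\end{equation}
By Lemma \ref{shift} and induction,
$\|F_n^{t,x}\|^2_{L^2(m^{\otimes n})}\leq(5T\Phi(T))^n<\infty$ for $t\leq T$.

\begin{lemma}
\label{identify}
Let $t\leq T$ and $x\in\bR^d$.

a) $u_n(t,x)=J_n(F_n^{t,x})$ for all $n$.

b) For $s\leq T$ and bounded continuous $b$, the series
$X_s(b)=\sum_nJ_n(b(\eta_n)F_n^{s,0})$ converges in $L^2(\Omega)$, and
$\|X_s(b)\|_2\leq\|u(s,0)\|_2\,\sup|b|$.

c) The map $V(s,\xi)=X_s(g^{t,x}(s,\xi+\cdot))$ is bounded and continuous with
values in $L^2(\Omega)$. It belongs to $L^2(P\otimes m)$, and $G^{t,x}u=\iota V$.
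\end{lemma}

\noindent{\bf Proof:} a) Assume the claim for $n$, so that
$u_n(s,y)=J_n(e^{-i\eta_n\cdot y}F_n^{s,0})$. The bounded operator $J_n$ commutes
with integration in $y$, and therefore
\begin{equation}
\label{FGu}
\widehat{G_\e^{t,x}u_n}(s,\xi)
=J_n\big(\widehat{G_\e^{t,x}}(s,\xi+\eta_n)F_n^{s,0}\big).
\end{equation}
By \eqref{F-rec}, the argument of $J_n$ is $F_{n+1}^{t,x}\,\widehat\phi(\e(\xi+\eta_n))$,
which tends to $F_{n+1}^{t,x}$ in $L^2(m^{\otimes(n+1)})$. Hence
$G^{t,x}u_n=I_n(\iota^{\otimes(n+1)}F_{n+1}^{t,x})$, with $I_n$ acting on the first
$n$ variables. Now \eqref{delta-I} gives the claim for $n+1$.

b) Multiplication by $b(\eta_n)$ commutes with symmetrization, and it multiplies
\eqref{norm-n} by at most $\sup|b|^2$.

c) By \eqref{FGu},
$\widehat{G_\e^{t,x}u}(s,\xi)=X_s(\widehat{G_\e^{t,x}}(s,\xi+\cdot))$. Since
$|\widehat{G_\e^{t,x}}-g^{t,x}|\leq\e$, these bounded continuous maps converge
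uniformly to $V$, by b). They are Cauchy in $L^2(P\otimes m)$ by \eqref{key}. $\Box$

\vspace{3mm}

By part a), $u$ is the process studied in \cite{BS}, and it does not depend on $\phi$.

\subsection{The case $d\leq2$}

Here $G$ is a non-negative function. Definition 5.1 of \cite{BS} asks for a jointly
measurable field $w$, with non-negative chaos kernels and second moments bounded on
each $[0,T]\times\bR^d$, such that $w(t,x)=1+\delta(v_w)$, where
$v_w(s,y)=G(t-s,x-y)w(s,y)$ is the ordinary product.

\begin{theorem}
If $d\leq2$, then $u$ is the unique solution in this sense.
\end{theorem}

\noindent{\bf Proof:} The functions $G_\e^{t,x}\geq0$ converge to
$G(t-\cdot,x-\cdot)$ a.e.\ and in $L^1$. By Fatou's lemma and Theorem
\ref{th-product} with $Z=1$, the integral \eqref{cov} is finite for
$\varphi=\psi=G(t-\cdot,x-\cdot)$. If $w$ has bounded second moments, the
Cauchy--Schwarz inequality and truncation then show that $v_w\in L^2(\Omega;\cH)$,
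and for any test function $h$,
$$\langle v_w,h\rangle_{\cH}=\int_0^t\int_{\bR^d}G(t-s,x-y)\,w(s,y)\,q(s,y)\,dy\,ds,
\qquad q=(\gamma\otimes f)*h .$$
The function $q$ is bounded, being the Fourier transform of a finite complex measure.

This formula has two consequences. First,
$\langle G_\e^{t,x}u,h\rangle_{\cH}\to\langle v_u,h\rangle_{\cH}$ in $L^2(\Omega)$,
so $v_u=G^{t,x}u$ and $u$ satisfies the equation. Second, $\pi_nv_w=v_{\pi_nw}$, so
the uniqueness argument of Theorem \ref{th-exist} applies. Finally, $u$ has a
measurable modification because it is $L^2(\Omega)$-continuous, and $F_n^{t,x}$ is
the Fourier transform of $\prod_jG(t_{j+1}-t_j,x_{j+1}-x_j)\geq0$, where
$x_{n+1}=x$. $\Box$

\subsection{The case $d\geq3$}

Here \cite{BS} assumes that $\mu$ has a density, so that the choice of a version of
a Fourier transform does not matter. Consider $w(t,x)=\sum_{n\geq0}I_n(k_n^{t,x})$
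with $k_0=1$ and $w(0,x)=1$, where the kernels $k_n^{t,x}(\bt)\in\cS'(\bR^{nd})$ are
symmetric in the $n$ space-time variables. Definition 5.3 of \cite{BS} requires the
following, for all $(t,x)$ and $s$.
\begin{description}
\item[(a)] The formula $h_\psi(y)=(k_n^{s,y}(\bt),\psi)$ defines a continuous map
$\psi\mapsto h_\psi$ from $\cS(\bR^{nd})$ to $\cS(\bR^d)$.

\item[(b)] For $\varphi\in\cS(\bR^d)$, the kernels given by
$(S_n^{s,\varphi}(\bt),\psi)=(G(t-s,x-\cdot),\varphi h_\psi)$ have jointly
measurable Fourier transforms and lie in $\cH^{\otimes n}$, and
$\sum_nI_n(S_n^{s,\varphi})$ converges in $L^2(\Omega)$.

\item[(c1)] This sum equals $(v(s),\varphi)$ a.s., for an $\cS'(\bR^d)$-valued
process $v$. The transform $\widehat v$ is a jointly measurable function,
integrable in $s$ for almost all $(\omega,\xi)$, whose Fourier transform in $s$
lies in $L^2(P\otimes\nu\otimes\mu)$.

\item[(c2)] There are tempered distributions $R_n(\bt,s)$ with
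$(R_n(\bt,s),\psi\otimes\varphi)=(S_n^{s,\varphi}(\bt),\psi)$. The transform
$\widehat R_n$ is a jointly measurable function, bounded and a.e.\ continuous in
$(\bt,s)$, for which \eqref{norm-n} (of order $n+1$) is finite. In its last
frequency variable, it multiplies $\cS(\bR^d)$ into itself.

\item[(d)] $v\in\Dom$ and $w(t,x)=1+\delta(v)$.
\end{description}

The uniqueness proof of \cite{BS} uses two conventions which are not on this list,
and we take them as part of the definition. First, kernels which are equal in
$\cH^{\otimes n}$ are not distinguished (see the proof of Theorem 6.2 there).
Second, the chaos components of $v*\phi_\e\in L^2(\Omega;\cH)$ are computed
pointwise in $(s,y)$; this is the interchange of expectation and integration made in
the proofs of Propositions A.1, A.3 and A.4 there. Only the uniqueness assertion of
the next theorem relies on these conventions.

\begin{theorem}
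If $d\geq3$ and $\mu$ has a density, then $u$ is the unique solution in this sense.
\end{theorem}

\noindent{\bf Proof:} {\em Step 1. (Existence)} Let $k_n^{s,y}$ have as Fourier
transform the symmetrization $\widetilde F_n^{s,y}$ of $F_n^{s,y}$. Then
$$h_\psi(y)=\int e^{-i\eta_n\cdot y}\,\widetilde F_n^{s,0}(\bt;\bxi)\,
\check\psi(\bxi)\,d\bxi$$
is the restriction to the diagonal of the Fourier transform of
$\widetilde F_n^{s,0}\check\psi$. The function $\sin(r|\xi|)/|\xi|$ is smooth in
$\xi$, and bounded together with each of its derivatives. This proves (a).

By Fubini's theorem,
$$(S_n^{s,\varphi}(\bt),\psi)=\iint\widetilde F_n^{s,0}(\bt;\bxi)\,
g^{t,x}(s,\xi+\eta_n)\,\check\psi(\bxi)\,\check\varphi(\xi)\,d\bxi\,d\xi .$$
In view of \eqref{F-rec}, condition (c2) holds with $\widehat R_n$ equal to
$F_{n+1}^{t,x}$ symmetrized in its first $n$ variables. The same formula shows that
$S_n^{s,\varphi}$ has Fourier transform $b(\eta_n)\widetilde F_n^{s,0}$, where
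$b(\eta)=\int g^{t,x}(s,\xi+\eta)\check\varphi(\xi)d\xi$ is bounded and continuous.
Lemma \ref{identify} now gives (b) and, on comparing chaos components,
$$\sum_nI_n(S_n^{s,\varphi})=X_s(b)=\int V(s,\xi)\check\varphi(\xi)\,d\xi .$$

Choose a jointly measurable version of $V$ with $V(s,-\xi)=\overline{V(s,\xi)}$. For
each $s$, the integral $\int|V(s,\xi)|(1+|\xi|)^{-d-1}d\xi$ has finite mean; we set
$V(s,\cdot)=0$ on the null event where it is infinite. Let $v(s)\in\cS'(\bR^d)$ be
the inverse Fourier transform of $V(s,\cdot)$. Condition (c1) follows from Lemma
\ref{identify}.c), since $\int|\widehat a|^2d\nu\leq\Gamma\int_0^T|a|^2ds$ for
$a\in L^2([0,T])$, as in \eqref{white}. As an element of $L^2(\Omega;\cH)$,
$v=\iota V=G^{t,x}u$, so (d) is Theorem \ref{th-exist}. This $v$ obeys the second
convention, because $\pi_n$ commutes with $\iota$ and with the inverse Fourier
integral of $V(s,\xi)\widehat\phi(\e\xi)$.

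{\em Step 2. (Uniqueness)} Let $w$ be a solution, and suppose that $\pi_nw=u_n$,
which is true for $n=0$. Then $w$ and $u$ have the same kernels $S_n^{s,\varphi}$.
Taking $\varphi=\phi_\e(y-\cdot)$, we see that they have the same
$\pi_n(v*\phi_\e)$. Convolution with $\phi_\e$ multiplies $\widehat v$ by
$\widehat\phi(\e\xi)$, so $v*\phi_\e\to v$ in $L^2(\Omega;\cH)$ by (c1) and
dominated convergence. Thus they have the same $\pi_nv$, and Lemma \ref{divergence}
gives $\pi_{n+1}w=u_{n+1}$. $\Box$

\appendix

\section{A Malliavin calculus result}

The following is essentially \cite[Proposition 1.3.7]{N}, written for an abstract
Hilbert space. In this form it does not matter whether the elements of $\cH$ are
functions.

\begin{lemma}
\label{divergence}
a) If $v\in\cH_n\otimes\cH$, then $v\in\Dom$, $\delta(v)\in\cH_{n+1}$,
$$\|\delta(v)\|_2^2\leq(n+1)E\|v\|_{\cH}^2\quad\mbox{and}\quad
\theta_z\delta(v)=\delta\big((\theta_z\otimes\tau_z)v\big).$$

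b) An element $v$ of $L^2(\Omega;\cH)$ lies in $\Dom$ if and only if
$\sum_n\delta(\pi_nv)$ converges in $L^2(\Omega)$. The sum is then $\delta(v)$.
\end{lemma}

\noindent{\bf Proof:} Let $v\in L^2(\Omega;\cH)$. Write $\pi_nv=I_n(h_n)$, where
$h_n\in\cH^{\otimes(n+1)}$ is symmetric in the first $n$ variables, on which $I_n$
acts. Then $E\|\pi_nv\|_{\cH}^2=n!\,\|h_n\|^2$. If $Y=I_{n+1}(k)$ with $k$
symmetric, its Malliavin derivative is $DY=(n+1)I_n(k)$, so
$$E\langle DY,v\rangle_{\cH}=(n+1)!\,\langle k,h_n\rangle=E[Y\,I_{n+1}(h_n)].$$
Such variables $Y$ and the constants span a dense subspace of $\bD^{1,2}$. Hence
$v\in\Dom$ with $\delta(v)=X$ if and only if $X\in L^2(\Omega)$ is centered and
$\pi_{n+1}X=I_{n+1}(h_n)$ for all $n$. This proves b), together with the formula
\begin{equation}
\label{delta-I}
\delta(I_n(h))=I_{n+1}(h),\qquad h\in\cH^{\otimes(n+1)} .
\end{equation}
Part a) follows from \eqref{delta-I}, the bound
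$\|I_{n+1}(h)\|_2^2\leq(n+1)!\,\|h\|^2$ and the definition of $\theta_z$. $\Box$

\end{document}
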